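# Deterministic CUR Decompositions of Sparse Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized algorithms compute a relative-error rank-$k$ CUR decomposition of an $m\times n$ matrix $A$ with $O(\log n)$ operations per nonzero entry. The published deterministic algorithms that we know of spend at least $k$. We give two deterministic algorithms that spend polynomially fewer. Fix any $\eta>0$. The first algorithm attains error $(1+\varepsilon)\|A-A_k\|_F^2$ with the optimal $O(k/\varepsilon)$ columns and rows, using $O((k/\varepsilon^2)^{1/2+\eta})$ operations per nonzero. The second runs in almost input-sparsity time. For polynomially bounded integer entries, it uses $O((k\log mn)^\eta)$ operations per nonzero and returns $4k$ columns and rows with $\|A-CUR\|_F\le O(k^{1/4})\|A-A_k\|_F$. Both running times have an additive term $(m+n)\,\mathrm{poly}(k,1/\varepsilon,\log mn)$.

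## 1. Introduction

Let $A\in\mathbb R^{m\times n}$ have $\mathrm{nnz}(A)$ nonzero entries. Let $A_k$ be its best approximation of rank at most $k$, and put
$$\tau_k(A)=\|A-A_k\|_F^2 .$$
A *rank-$k$ CUR decomposition* consists of a matrix $C$ of $c$ columns of $A$, a matrix $R$ of $r$ rows of $A$, and a matrix $U\in\mathbb R^{c\times r}$ of rank at most $k$. It has *relative error* if $\|A-CUR\|_F^2\le(1+\varepsilon)\tau_k(A)$.

Boutsidis and Woodruff [4] obtained relative error with $c,r=O(k/\varepsilon)$, which is the optimal order. They gave a randomized algorithm whose leading cost is $\mathrm{nnz}(A)\log n$, and a deterministic one whose cost is $O(mn^3k/\varepsilon)$. This leaves the question of how much of the speed is due to randomness. We split it into three parts.

1. **Relative error.** Can a deterministic algorithm reach relative error in less time than $k$ matrix-vector products?
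2. **Input-sparsity time.** Can a deterministic algorithm reach an error factor independent of $m$ and $n$ at nearly constant cost per nonzero?
3. **Both at once.** Can it reach relative error at nearly constant cost per nonzero?

We answer the first two questions positively. We do not settle the third.

### 1.1. Outline

Section 2 reviews earlier work. Section 3 states the results that we use without proof, and Section 4 develops our tools. Sections 5 and 6 contain the two algorithms.

### 1.2. Summary of contributions

As in [4], we count exact arithmetic operations, and the SVD of an $N\times n$ matrix costs $O(nN^2)$. Both algorithms are uniform and rely on no unproved assumption. Throughout, $\eta\in(0,1]$ is an arbitrary fixed constant. Constants and polynomial degrees in running times may depend on $\eta$, while those in size and error bounds do not. We assume $A\ne0$.

**Theorem 1.1.** Let $k\ge1$, $0<\varepsilon<1$ and $K=k/\varepsilon^2$. A deterministic algorithm computes a rank-$k$ CUR decomposition with $c,r=O(k/\varepsilon)$ and
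$$\|A-CUR\|_F^2\le(1+\varepsilon)\tau_k(A)$$
in time
$$O\big(\min\{\mathrm{nnz}(A)\sqrt K,\ mn\}\cdot K^\eta\big)+(m+n)\,\mathrm{poly}(K,\log 2mn).$$

The second result trades accuracy for speed.

**Theorem 1.2.** Let $k,L\ge1$ be integers, let $1\le\alpha\le\sqrt k$, and put $\Lambda=kL\log_2(2mn)$. A deterministic algorithm computes a rank-$k$ CUR decomposition with $c,r\le4k$ and
$$\|A-CUR\|_F^2\le O(\alpha)\big(\tau_k(A)+2^{-L}\|A\|_F^2\big)$$
in time
$$O\big(\mathrm{nnz}(A)\,(\sqrt k/\alpha)\,\Lambda^\eta\big)+(m+n)\,\mathrm{poly}(\Lambda).$$

For integer inputs the additive error can be removed.

**Corollary 1.3.** Suppose the entries of $A$ are integers of absolute value $(2mn)^{O(1)}$. A deterministic algorithm computes a rank-$k$ CUR decomposition with $c,r\le4k$ and
$$\|A-CUR\|_F\le O(k^{1/4})\,\|A-A_k\|_F$$
in time $O(\mathrm{nnz}(A)(k\log 2mn)^\eta)+(m+n)\,\mathrm{poly}(k,\log 2mn)$. In particular, $A=CUR$ whenever $\mathrm{rank}(A)\le k$.

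These results concern the cost per nonzero. The additive polynomials have large degree, and we make no claim of practicality.

### 1.3. Overview of techniques

A batch of $O(K)$ rows can be replaced by a quarter of its rows, suitably rescaled, while nearly preserving its squared distance to every $k$-dimensional subspace. The replacement depends only on the Gram matrix of the batch. A batch has few rows and many columns, and for this shape the Gram matrix can be computed with $K^{1/2+\eta}$ operations per nonzero. Repeating the reduction gives Theorem 1.1.

For Theorem 1.2 we can afford this treatment for only an $O(1/\alpha)$ fraction of the nonzeros. We maintain a subspace $W$, estimate the distances of rows from $W$, and treat only the rows that are farthest relative to their cost. A determinant argument bounds the number of times this changes $W$ substantially.

The main difficulty is to estimate these distances deterministically. For a row with $s$ nonzeros, we show that only $s\cdot\mathrm{poly}(\Lambda)$ coordinates, depending on $W$ and $s$ alone, interact significantly with $W$. On those coordinates the matrix has density $1/\mathrm{poly}(\Lambda)$. At that density, a variant of the algorithm of Alman and Vassilevska Williams [1] multiplies it by a basis of $W$ with $\Lambda^\eta$ operations per nonzero.

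## 2. Related work

Input-sparsity-time low-rank approximation is due to Clarkson and Woodruff [7]. Cohen, Musco and Musco [10] obtained it by ridge leverage score sampling, and Cheung, Kwok and Lau [6] treated exact rank. These algorithms are randomized.

Frequent Directions [15] is deterministic and costs $O(mnk/\varepsilon)$. Its sparse version [14] is randomized. The closest deterministic results are the row coresets of Cohen et al. [8] and of Feldman, Volkov and Rus [13]. With merge-and-reduce, they can be implemented with $\mathrm{poly}(k,1/\varepsilon,\log m)$ operations per nonzero.

| Reference | Deterministic | Output | Squared error factor | Leading cost |
|---|---|---|---|---|
| [7] | no | rank $k$ | $1+\varepsilon$ | $\mathrm{nnz}(A)$ |
| [4], Section 6 | no | CUR | $1+\varepsilon$ | $\mathrm{nnz}(A)\log n$ |
| [4], Section 7 | yes | CUR | $1+\varepsilon$ | $mn^3k/\varepsilon$ |
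| [15] | yes | subspace | $1+\varepsilon$ | $mnk/\varepsilon$ |
| [8, 13] | yes | rows | $1+\varepsilon$ | $\mathrm{nnz}(A)\,\mathrm{poly}(k,1/\varepsilon,\log m)$ |
| Theorem 1.1 | yes | CUR | $1+\varepsilon$ | $\mathrm{nnz}(A)(k/\varepsilon^2)^{1/2+\eta}$ |
| Corollary 1.3 | yes | CUR | $O(\sqrt k)$ | $\mathrm{nnz}(A)(k\log mn)^\eta$ |

Alman and Vassilevska Williams [1] used an identity of Schönhage [20] to compute selected entries of a thin matrix product faster than the whole product. See [16] for a simplified proof, and [22] for extensions that include the transposed problem. Lemma 4.5 uses their method. We prove it in full because we need both an arbitrarily small exponent per entry and a prescribed polynomial saving over the dense size.

Several other ideas are borrowed:

- the split into light and heavy columns, as in Yuster and Zwick [21];
- repeated halving with varying accuracy, from Matoušek [18];
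- the link between ridge approximations and projection costs, from [8, 10];
- the control of leverage scores by modifying few rows, from [9];
- the log-determinant potential, as in online row sampling [11];
- lazy re-evaluation, from Minoux [19].

## 3. Tools from existing literature

For a matrix $X$ with rows $x_i$ and a subspace $F$ with orthogonal projector $P_F$, write
$$\mathrm{cost}(X,F)=\sum_i\mathrm{dist}(x_i,F)^2=\|X(I-P_F)\|_F^2 .$$
A *$(k,\delta)$-coreset* of $X$ is a matrix $\tilde X$ of rescaled rows of $X$ such that
$$|\mathrm{cost}(\tilde X,F)-\mathrm{cost}(X,F)|\le\delta\,\mathrm{cost}(X,F)\qquad\text{whenever }\dim F\le k .$$

### 3.1. Deterministic sparsification

Both lemmas extend the method of Batson, Spielman and Srivastava [2].

**Lemma 3.1** (Cohen, Nelson and Woodruff [12]). Let $Y$ have rows $y_i$, with $\|Y\|_2^2\le2$ and $\|Y\|_F^2\le s$ for some $s\ge1$. Given $0<\gamma<1$, a deterministic polynomial-time algorithm finds weights $w_i\ge0$, of which $O(s/\gamma^2)$ are nonzero, with
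$$\Big\|\sum_i(w_i-1)y_iy_i^T\Big\|_2\le\gamma .$$

**Lemma 3.2** (dual set sparsification [3]). Let $Y\in\mathbb R^{m\times k}$ have orthonormal columns, and let $\nu_1,\dots,\nu_m\ge0$. In deterministic time $O(mk^3)$ one can find a diagonal matrix $S$ with at most $4k$ nonzeros such that $\sigma_k(SY)\ge1/2$ and $\sum_iS_{ii}^2\nu_i\le\sum_i\nu_i$.

### 3.2. Algebraic algorithms

**Lemma 3.3** (Lotti and Romani [17]). There is an integer $e=e(\eta)$ such that an $N\times N^e$ matrix and an $N^e\times N$ matrix can be multiplied in $O(N^{e+1+\eta})$ operations.

This is the statement $\lim_{e\to\infty}(\omega(1,e,1)-e)=1$. The algorithm applies one fixed bilinear identity recursively, so it is uniform.

**Lemma 3.4** (transposition principle; see [5, Chapter 13]). Suppose a given straight-line program of length $t$ computes $x\mapsto Mx$, where $M\in\mathbb R^{p\times q}$, using additions and multiplications by scalars. Then $M^Ty$ can be computed for any $y$ in $O(t+p+q)$ operations.

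## 4. New tools

### 4.1. Coresets of sparse matrices

**Lemma 4.1.** Let $X\in\mathbb R^{N\times n}$ have $z$ nonzeros. Given a reusable array of length $n$, one can compute $XX^T$ in time $O(\min\{z\sqrt N,\ nN\}\,N^\eta)+\mathrm{poly}(N)$.

*Proof.* Group the nonzeros by column in time $O(z)$. For the columns with at most $\sqrt N$ nonzeros, add up the outer products directly. This costs $O(\min\{z\sqrt N,nN\})$.

At most $\min\{z/\sqrt N,n\}$ columns remain. Process them in dense blocks of $N^e$ columns by Lemma 3.3, padding the last block. This costs $O(N^{1+\eta})$ per column, plus $\mathrm{poly}(N)$. ∎

The size bound in the next lemma is known [8]. The proof shows that the Gram matrix is all the input it needs.

**Lemma 4.2.** There is an absolute constant $c_0$ with the following property. Let $X$ have $N$ rows and let $0<\delta<1$. From $XX^T$, one can compute the weights of a $(k,\delta)$-coreset with at most $c_0k/\delta^2$ rows in deterministic time $\mathrm{poly}(N,k/\delta)$.

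*Proof.* The rows of $(XX^T)^{1/2}$ are an isometric copy of the rows of $X$. All computations below can therefore be done in dimension $N$.

Let $G=X^TX$, $\tau=\tau_k(X)$ and $\gamma=\delta/5$. For weights $w_i$, put $E=\sum_i(w_i-1)x_ix_i^T$. If $\tau=0$, apply Lemma 3.1 to the vectors $(G^\dagger)^{1/2}x_i$. It gives $-\gamma G\preceq E\preceq\gamma G$, which suffices.

Otherwise let $\lambda=\tau/k$, and let $Q$ project onto the top $k$ right singular vectors of $X$. Apply Lemma 3.1 to
$$y_i=\big((G+\lambda I)^{-1/2}x_i,\ \|(I-Q)x_i\|/\sqrt\tau\big).$$
Here $\|Y\|_2^2\le2$ and $\|Y\|_F^2\le k+\tau/\lambda+1=2k+1$. We obtain $O(k/\delta^2)$ nonzero weights with
$$-\gamma(G+\lambda I)\preceq E\preceq\gamma(G+\lambda I),\qquad|\mathrm{tr}\,E(I-Q)|\le\gamma\tau .$$

Let $\dim F\le k$ and $P=P_F$, and let $\Pi$ project onto $F+\mathrm{range}(Q)$. Then
$$\mathrm{tr}\,E(I-P)=\mathrm{tr}\,E(I-Q)-\mathrm{tr}\,E(\Pi-Q)+\mathrm{tr}\,E(\Pi-P).$$
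The matrix $\Pi-P$ is a projector of rank at most $k$, and $\Pi-P\preceq I-P$. Hence
$$|\mathrm{tr}\,E(\Pi-P)|\le\gamma\big(\mathrm{cost}(X,F)+k\lambda\big).$$
In the same way, $|\mathrm{tr}\,E(\Pi-Q)|\le2\gamma\tau$. Since $k\lambda=\tau\le\mathrm{cost}(X,F)$, the three terms total at most $5\gamma\,\mathrm{cost}(X,F)$ in absolute value. So the rows $\sqrt{w_i}\,x_i$ form the required coreset. ∎

**Lemma 4.3.** Let $X\in\mathbb R^{m\times n}$, $0<\delta<1$ and $K=k/\delta^2$. A $(k,\delta)$-coreset with $O(K\log^42m)$ rows can be computed deterministically in time
$$O\big(\min\{\mathrm{nnz}(X)\sqrt K,\ mn\}\,K^\eta\big)+(m+n)\,\mathrm{poly}(K,\log2m).$$
We write $\mathrm{Coreset}(X,k,\delta)$ for the output.

*Proof.* We work in stages $t=1,2,\dots$, with
$$\delta_t=\frac{\delta}{4t^2},\qquad N_t=\lceil4c_0k/\delta_t^2\rceil=O(Kt^4).$$
Suppose the current matrix has $m_t$ rows and $z_t$ nonzeros. Stop if $m_t\le8N_t$.

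Otherwise sort the rows by increasing number of nonzeros. Cut the list into consecutive batches of $N_t$ rows, except that the last batch has between $N_t$ and $2N_t$ rows. Keep the last batch. Replace every other batch by a $(k,\delta_t)$-coreset with at most $N_t/4$ rows, using Lemmas 4.1 and 4.2.

Costs are additive over batches, so stage $t$ changes each cost by a factor within $1\pm\delta_t$. Since $\sum_t\delta_t<\delta/2$, the final matrix is a $(k,\delta)$-coreset.

We have $m_{t+1}\le m_t/4+2N_t\le m_t/2$. So there are at most $\log_2m$ reductions, which gives the size bound.

A surviving row has no more nonzeros than any row of the next batch. Therefore $z_{t+1}\le z_t/4+2nN_t$, and by induction
$$z_t\le4^{1-t}\mathrm{nnz}(X)+3nN_t .$$
Stage $t$ costs $O(\min\{z_t\sqrt{N_t},\ nm_t\}N_t^\eta)+(m+n)\,\mathrm{poly}(N_t,\log2m)$. The geometric decay of $4^{1-t}$ and of $m_t$ absorbs the powers of $t$, and summing gives the claim. ∎

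The next lemma takes a small matrix down to the optimal number of rows.

**Lemma 4.4.** Let $X\in\mathbb R^{N\times n}$ and $0<\delta<1$. In deterministic time $n\,\mathrm{poly}(N,k/\delta)$ one can select $O(k/\delta)$ rows of $X$ such that the projector $P$ onto their span satisfies
$$\|X(I-P)\|_2^2\le(\delta/k)\,\tau_k(X).$$

*Proof.* If $\tau_k(X)=0$, select a row basis. Otherwise put $G=X^TX$ and $\lambda=\delta\tau_k(X)/k$. The vectors $(G+\lambda I)^{-1/2}x_i$ have total squared norm at most $k+k/\delta$. Apply Lemma 3.1 to them with $\gamma=1/2$, again working in dimension $N$. This gives
$$\sum_iw_ix_ix_i^T\succeq\tfrac12(G-\lambda I).$$
So every unit vector $x$ orthogonal to the selected rows has $x^TGx\le\lambda$. ∎

### 4.2. Sparse times dense at inverse polynomial density

**Lemma 4.5.** Let $Z\in\mathbb R^{M\times N}$ have $z$ nonzeros, and let $V\in\mathbb R^{N\times D}$. The product $ZV$ can be computed deterministically in time
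$$O\big(zD^\eta+MN/D^2\big)+(M+N)\,\mathrm{poly}(D).$$

*Proof.* Let $v_j$ be the rows of $V$. Consider the linear map
$$(u_1,\dots,u_M)\longmapsto\big(\langle u_i,v_j\rangle\big)_{(i,j):\,Z_{ij}\ne0},\qquad u_i\in\mathbb R^D .$$
Its transpose sends the list of nonzeros of $Z$ to $ZV$. By Lemma 3.4, it suffices to write down a straight-line program for this map within the stated time.

*Parameters.* Choose an integer $q\ge3$ such that $b=(q-1)^2$ satisfies $b^{\eta/2}\ge4$. Put $\beta=\eta/4$, and choose an integer $\ell$ with
$$(\ell/q^2)^\beta\ge4q^2b^2 .$$
These are constants. Let $h=\max\{1,\lceil\log_bD\rceil\}$ and $p=\lceil\beta h\rceil$. Pad all vectors to dimension $b^h\le bD$, and index their coordinates by $[b]^h$.

*One level.* A *line of direction $d$* is a set of $q$ points of $[q]^\ell$ that agree outside coordinate $d$. Let $\Omega=[q]^\ell\times[q]^\ell$. A *grid* is a set $\Gamma=\rho\times\sigma\subseteq\Omega$, where $\rho$ and $\sigma$ are lines of the same direction. The number of grids is $g=|\Omega|\ell/q^2$. For $f,f':\Omega\to\mathbb R$, define
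$$\langle f,f'\rangle_\Gamma=\sum_{\omega\in\Gamma}f(\omega)f'(\omega)-q^{-2}\Big(\sum_{\omega\in\Gamma}f(\omega)\Big)\Big(\sum_{\omega\in\Gamma}f'(\omega)\Big).$$
This is $q^2$ times the covariance of $f$ and $f'$ under the uniform distribution on $\Gamma$.

The $q\times q$ matrices whose row and column sums all vanish form a space of dimension $b$. Let $\phi_1,\dots,\phi_b$ be an orthonormal basis of it. For a line $\rho$ of direction $d$, define functions on $\Omega$ by
$$e_{\rho,t}(x,y)=\mathbf 1[x\in\rho]\,\phi_t(x_d,y_d),\qquad e'_{\rho,t}(x,y)=\mathbf 1[y\in\rho]\,\phi_t(x_d,y_d).$$
We claim that for every grid $\Gamma=\rho\times\sigma$ and all lines $\rho',\sigma'$,
$$\langle e_{\rho',t},e'_{\sigma',t'}\rangle_\Gamma=\mathbf 1[\rho'=\rho,\ \sigma'=\sigma,\ t=t'].\tag{1}$$

To see this, let $d$ be the direction of $\Gamma$, and parametrize $\Gamma$ by $(x_d,y_d)$. On $\Gamma$, the function $e_{\rho',t}$ equals $\phi_t$ if $\rho'=\rho$, and otherwise depends on $x_d$ alone. Likewise, $e'_{\sigma',t'}$ equals $\phi_{t'}$ if $\sigma'=\sigma$, and otherwise depends on $y_d$ alone. Each $\phi_t$ has mean zero and is uncorrelated with every function of one coordinate. Functions of different coordinates are uncorrelated with each other. This proves (1).

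*Tensor power.* Call an $h$-tuple of lines a *label*. Split the $u_i$ into bands with one vector for each label, padding with zero vectors. Do the same for the $v_j$. Encode a band of each kind as a function on $\Omega^h$:
$$\hat u=\sum_{\boldsymbol\rho,\mathbf t}u_{\boldsymbol\rho}(\mathbf t)\bigotimes_{s=1}^he_{\rho_s,t_s},\qquad\hat v=\sum_{\boldsymbol\sigma,\mathbf t}v_{\boldsymbol\sigma}(\mathbf t)\bigotimes_{s=1}^he'_{\sigma_s,t_s}.$$
For $J\subseteq[h]$, fix points $\omega_s\in\Omega$ for $s\in J$ and grids $\Gamma_s$ for $s\notin J$. Let $\hat u_J(\omega_J,\Gamma_{J^c})$ be the sum of $\hat u(\omega_1,\dots,\omega_h)$ over all $\omega_s\in\Gamma_s$ with $s\notin J$. Define $\hat v_J$ in the same way.

Call two labels $\boldsymbol\rho,\boldsymbol\sigma$ *parallel* if their directions agree at every level. In that case put $\Gamma_s=\rho_s\times\sigma_s$. Taking the tensor product of (1) over the levels and expanding gives
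$$\langle u_{\boldsymbol\rho},v_{\boldsymbol\sigma}\rangle=\sum_{J\subseteq[h]}(-q^{-2})^{h-|J|}\sum_{\omega_J\in\prod_{s\in J}\Gamma_s}\hat u_J(\omega_J,\Gamma_{J^c})\,\hat v_J(\omega_J,\Gamma_{J^c}).\tag{2}$$

The labels fall into $\ell^h$ direction classes of equal size. Give each $v$-band $\ell^h$ labelings, by shifting these classes cyclically. A *tile* is a $u$-band together with a labeled $v$-band. Every pair $(i,j)$ has parallel labels in exactly one tile, and each tile serves $g^h$ pairs.

All arrays $\hat u_J$ and $\hat v_J$ of a labeled band can be computed in $2^{O(h)}=\mathrm{poly}(D)$ operations. They are shared among tiles, so their total cost is $(M+N)\,\mathrm{poly}(D)$.

*Tables.* For $|J|>p$, let $P$ consist of the first $p$ elements of $J$. In each tile, and for every value of $(\omega_P,\Gamma_{P^c})$, precompute the part of the inner sum in (2) that runs over the levels in $J\setminus P$.

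This table has $g^h(q^2/\ell)^p$ entries, and each is a sum of at most $q^{2h}$ products. Over all $J$, the number of products in one tile is at most
$$g^h(2q^2)^h(q^2/\ell)^{\beta h}\le g^h(2b^2)^{-h}.$$
Allowing $\mathrm{poly}(h)$ index operations per product, a tile costs $O(g^h/D^2)$. Including the padding, all tiles together cost $O(MN/D^2)+(M+N)\,\mathrm{poly}(D)$.

*Outputs.* For a required pair $(i,j)$, each inner sum in (2) is now a sum of at most $q^{2p}$ terms. These are products if $|J|\le p$, and table entries otherwise. Since $q\le b$, one output costs
$$2^hq^{2p}\,\mathrm{poly}(h)=O(4^hb^{2\beta h})=O(b^{\eta h})=O(D^\eta).$$

Every product above multiplies a linear form in the $u_i$ by a number computed from $V$. The program therefore has the form required by Lemma 3.4. ∎

### 4.3. Distances from sparse rows to a subspace

In this subsection $V\in\mathbb R^{n\times D}$ has orthonormal columns, rows $v_j$ and column space $W$. Fix $0<\mu\le1/2$ and put $D'=D\lceil\log_2(1/\mu)\rceil$. For $T\subseteq[n]$, the vector $x_T$ is $x$ with the entries outside $T$ set to zero.

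**Lemma 4.6.** For each $s\ge1$, one can find in deterministic time $n\,\mathrm{poly}(D')$ a set $T\subseteq[n]$ of size $O(sD'^2)$ such that every $x$ with at most $s$ nonzeros satisfies
$$\|x-x_T\|^2\le2\big(\mathrm{dist}(x,W)^2+\mu\|x\|^2\big).$$

*Proof.* Start with $H=[n]$ and repeat the following step. Compute
$$G=\mu I+\sum_{j\in H}v_jv_j^T,\qquad l_j=v_j^TG^{-1}v_j,\qquad J=\{j\in H:\ l_j>1/(4s)\}.$$
Remove $J$ from $H$, and stop if $\sum_{j\in J}l_j\le1/2$. At the end put $T=[n]\setminus H$.

Since $\sum_{j\in H}l_j\le D$, a step removes at most $4sD$ indices. A step multiplies $\det G$ by at most $\exp(-\sum_{j\in J}l_j)$, and $\mu^D\le\det G\le(1+\mu)^D$ always holds. So there are $O(D')$ steps, which gives the size and time bounds.

After the last removal, the new $G$ is at least half of the old one in the semidefinite order. Thus $v_j^TG^{-1}v_j\le1/(2s)$ for every $j$ in the final $H$. By Cauchy–Schwarz, every $y\in W$ satisfies
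$$y_j^2\le\frac{\|y_H\|^2+\mu\|y\|^2}{2s}\qquad(j\in H).$$
Let $\Sigma$ be the support of $x$. Summing over $j\in H\cap\Sigma$ and rearranging gives
$$\|y_{H\cap\Sigma}\|^2\le\|y_{H\setminus\Sigma}\|^2+\mu\|y\|^2 .$$
Take $y=P_Wx$ and $w=x-y$. Outside $\Sigma$ we have $y=-w$, so
$$\|x_H\|^2\le2\|w_{H\cap\Sigma}\|^2+2\|y_{H\cap\Sigma}\|^2\le2\|w\|^2+2\mu\|x\|^2 .\qquad∎$$

**Lemma 4.7.** Let $X\in\mathbb R^{M\times n}$ have rows $x_i$. In deterministic time $O(\mathrm{nnz}(X)D'^\eta)+(M+n)\,\mathrm{poly}(D',\log2n)$, one can compute vectors $h_i\in\mathbb R^D$ and numbers $\nu_i$ with
$$\|x_i-Vh_i\|^2\le\nu_i\le15\big(\mathrm{dist}(x_i,W)^2+\mu\|x_i\|^2\big).$$
We call this procedure $\mathrm{Project}(X,W,\mu)$. For $W=\{0\}$ it simply returns $\nu_i=\|x_i\|^2$.

*Proof.* For each power of two $s$, treat together the $M_s$ rows whose number of nonzeros lies in $(s/2,s]$. Let $T$ be the set from Lemma 4.6. For such a row $x$, return
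$$h=V^Tx_T,\qquad\nu=\Big(\sqrt{\|x_T\|^2-\|h\|^2}+\|x-x_T\|\Big)^2.\tag{3}$$
The square root equals $\|x_T-Vh\|=\mathrm{dist}(x_T,W)$. By the triangle inequality,
$$\|x-Vh\|\le\sqrt\nu\le\mathrm{dist}(x,W)+2\|x-x_T\| .$$
Lemma 4.6 and $(1+2\sqrt2)^2<15$ give the stated bounds.

Compute all the vectors $h$ of this class by Lemma 4.5, using only the coordinates in $T$ and padding $V$ to $D'$ columns. The term $M_s|T|/D'^2$ is $O(M_ss)$, which is proportional to the number of nonzeros in the class. Summing over the $O(\log2n)$ classes gives the time bound. ∎

## 5. Relative-error deterministic CUR

This section proves Theorem 1.1.

### 5.1. Algorithm description

Once a good row space $V$ is known, the best left factor is $AV$. Forming it directly would cost $k$ operations per nonzero. We approximate it from a second coreset instead.

> **Algorithm 1.** Put $\delta=\varepsilon/20$.
>
> **1. Construct $R$.** Let $B=\mathrm{Coreset}(A,k,\delta)$. Apply Lemma 4.4 to $B$, and let $R$ consist of the corresponding rows of $A$. Let the columns of $V$ be an orthonormal basis of the row space of $B_kR^\dagger R$.
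>
> **2. Construct $C$.** Put $\theta=2\|A\|_F/\sqrt\delta$ and $M=[\,A^T\ \ \theta V\,]$. Compute $\mathrm{Coreset}(M,k,\delta)=S^TM$, where $S$ is a sampling and rescaling matrix. Apply Lemma 4.4 to $(AS)^T$, and let $C$ consist of the corresponding columns of $A$.
>
> **3. Construct $U$.** Put $\tilde X=AS(V^TS)^\dagger$ and $U=(C^\dagger\tilde X)(V^TR^\dagger)$.

By Lemma 4.4, $c,r=O(k/\varepsilon)$. Since $V$ has at most $k$ columns, $\mathrm{rank}(U)\le k$.

### 5.2. Running time analysis

The matrix $M$ has $n$ rows, at most $m+k$ columns and at most $\mathrm{nnz}(A)+nk$ nonzeros. By Lemma 4.3, both coreset computations fit within the bound of Theorem 1.1. Every other step involves only matrices with one dimension bounded by $\mathrm{poly}(K,\log2mn)$, and so costs $(m+n)\,\mathrm{poly}(K,\log2mn)$.

### 5.3. Error bounds

Define
$$g(X)=\|A-XV^T\|_F^2,\qquad f(X)=\|(A-XV^T)S\|_F^2,\qquad g_*=g(AV).$$
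By the Pythagorean theorem, $g(X)=g_*+\|X-AV\|_F^2$.

**Lemma 5.1.** $g_*\le\frac{(1+\delta)^2}{1-\delta}\,\tau_k(A)$.

*Proof.* Let $P=R^\dagger R$. The column spaces of $B-B_k$ and $B_k$ are orthogonal. So Lemma 4.4 gives
$$\|B-B_kP\|_F^2=\tau_k(B)+\|B_k(I-P)\|_F^2\le\tau_k(B)+k\|B(I-P)\|_2^2\le(1+\delta)\tau_k(B).$$
Hence $\mathrm{cost}(B,\mathrm{range}\,V)\le(1+\delta)\tau_k(B)$. The coreset property gives $(1-\delta)g_*\le\mathrm{cost}(B,\mathrm{range}\,V)$ and $\tau_k(B)\le(1+\delta)\tau_k(A)$. ∎

**Lemma 5.2.** If $\|X\|_2\le2\|A\|_F$, then $\frac{1-\delta}{1+\delta}\,g(X)\le f(X)\le(1+\delta)^2g(X)$.

*Proof.* The subspace $F=\{(Xy,\theta y)\}$ has dimension at most $k$. Let $w_j$ be column $j$ of $A-XV^T$. Row $j$ of $M$ differs from $(w_j,0)$ by an element of $F$. Its squared distance to $F$ is therefore
$$\min_y\big(\|w_j-Xy\|^2+\theta^2\|y\|^2\big)=w_j^T(I+XX^T/\theta^2)^{-1}w_j .$$
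Since $\|X\|_2^2\le\delta\theta^2$, this lies between $\|w_j\|^2/(1+\delta)$ and $\|w_j\|^2$. Consequently
$$\frac{g(X)}{1+\delta}\le\mathrm{cost}(M,F)\le g(X),\qquad\frac{f(X)}{1+\delta}\le\mathrm{cost}(S^TM,F)\le f(X).$$
The coreset property completes the proof. ∎

*Proof of Theorem 1.1.* Put $X'=CC^\dagger\tilde X$. The rows of $V^T$ lie in the row space of $R$, so $CUR=X'V^T$. We must bound $g(X')$.

The matrix $\tilde X$ minimizes $f$. Moreover $\tilde XV^TS=AS\Pi$, where $\Pi=(V^TS)^\dagger V^TS$ is a projector of rank at most $k$. By Lemma 4.4 and the inequality $\tau_k(AS)\le f(\tilde X)$,
$$f(X')=f(\tilde X)+\|(I-CC^\dagger)AS\Pi\|_F^2\le f(\tilde X)+\delta\,\tau_k(AS)\le(1+\delta)f(AV).$$

Let $t=\min\{\|X'-AV\|_F,\ \|A\|_F\}$. Let $X$ be the point on the segment from $AV$ to $X'$ at Frobenius distance $t$ from $AV$. Then $\|X\|_2\le2\|A\|_F$, and convexity gives $f(X)\le(1+\delta)f(AV)$. Applying Lemma 5.2 to both $X$ and $AV$,
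$$g_*+t^2=g(X)\le\frac{(1+\delta)^4}{1-\delta}\,g_* .$$
Since $\delta\le1/20$, this gives $t^2\le0.3\,g_*<\|A\|_F^2$. Therefore $X=X'$. By Lemma 5.1,
$$\|A-CUR\|_F^2\le\frac{(1+\delta)^6}{(1-\delta)^2}\,\tau_k(A)\le(1+\varepsilon)\tau_k(A).\qquad∎$$

## 6. Almost-input-sparsity-time deterministic CUR

This section proves Theorem 1.2 and Corollary 1.3.

### 6.1. Algorithm description

> **Algorithm 2.** Put $Q=(kL)^2$ and $\mu=2^{-L}/Q$.
>
> **1. Construct a subspace.** Split the nonzero rows of $A$ into at most $Q$ groups, each with at most $\mathrm{nnz}(A)/Q+n$ nonzeros. Give every group the key $+\infty$. Start with an empty matrix $B$, and let $W$ always denote the row space of $B$. Perform $10Q$ rounds, each as follows.
>
> - (a) Choose a group with the largest key. Apply $\mathrm{Project}(\cdot,W,\mu)$ to its remaining rows, obtaining numbers $\nu_i$. Replace its key by $\sum_i\nu_i$ if that is smaller.
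> - (b) Sort these rows $a_i$ by decreasing $\nu_i/\mathrm{nnz}(a_i)$. Let $X$ be the shortest prefix that contains at least a $1/\alpha$ fraction of their nonzeros.
> - (c) Append $\tilde X=\mathrm{Coreset}(X,k,1/2)$ to $B$, and delete $X$ from the group.
>
> **2. Construct $R$.** Run $\mathrm{Project}(A,W,\mu)$, obtaining numbers $\nu_i$ and a matrix $\hat A$ with rows $Vh_i$, kept in factored form. Let $Y$ be an orthonormal basis of the column space of $\hat A_k$. Put
> $$\nu_i'=2\nu_i+2\|\text{row }i\text{ of }\hat A-\hat A_k\|^2 .$$
> Apply Lemma 3.2 to $Y$ and $(\nu_i')$, obtaining $S$. Let $R$ consist of the selected rows of $A$, and write $(SY)^\dagger SA=\Theta R$.
>
> **3. Construct $C$.** Run steps 1 and 2 on $A^T$, and keep only the selected columns $C$ of $A$.
>
> **4. Construct $U$.** Put $U=C^\dagger Y\Theta$.

By Lemma 3.2, $c,r\le4k$. Since $Y$ has at most $k$ columns, $\mathrm{rank}(U)\le k$.

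### 6.2. Running time analysis

The matrix $B$ always has $O(Qk\log^42m)$ rows, and $\log(1/\mu)=O(L+\log Q)$. So the parameter $D'$ of Lemma 4.7 is bounded by a fixed polynomial in $\Lambda$. We invoke Lemmas 4.3 and 4.7 with $\eta$ divided by a suitable absolute constant.

In one round, step (a) costs $O(\mathrm{nnz}(A)\Lambda^\eta/Q)+(m+n)\,\mathrm{poly}(\Lambda)$.

The prefix $X$ has at most $\mathrm{nnz}(A)/(\alpha Q)+2n$ nonzeros. So steps (b) and (c), together with a new orthonormal basis of $W$, cost
$$O\big(\mathrm{nnz}(A)\,k^{1/2+\eta}/(\alpha Q)\big)+(m+n)\,\mathrm{poly}(\Lambda).$$

Step 2 costs $O(\mathrm{nnz}(A)\Lambda^\eta)+(m+n)\,\mathrm{poly}(\Lambda)$. Step 3 repeats this work on the transpose, and step 4 costs $m\,\mathrm{poly}(k)$. Summing over the $10Q$ rounds and using $\alpha\le\sqrt k$ gives the bound of Theorem 1.2.

### 6.3. Error bounds

Put
$$\Delta=\tau_k(A)+2^{-L}\|A\|_F^2,\qquad\lambda=\Delta/Q .$$
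These numbers appear only in the analysis. Note that $\mu\|A\|_F^2\le\lambda$.

**Lemma 6.1.** Let $\tilde X$ be a $(k,1/2)$-coreset of $X$. For a subspace $W$ of any dimension,
$$\mathrm{cost}(X,W)\le2\tau_k(\tilde X)+2\,\mathrm{cost}(\tilde X,W).$$

*Proof.* Let $F\subseteq W$ be the row space of $\tilde X_kP_W$, which has dimension at most $k$. Then
$$\mathrm{cost}(X,W)\le\mathrm{cost}(X,F)\le2\,\mathrm{cost}(\tilde X,F)\le2\|\tilde X-\tilde X_kP_W\|_F^2 .$$
The last squared norm equals $\tau_k(\tilde X)+\|\tilde X_k(I-P_W)\|_F^2$, which is at most $\tau_k(\tilde X)+\mathrm{cost}(\tilde X,W)$. ∎

Let $X_t$ and $\tilde X_t$ be the matrices of round $t$, and let $F_*$ be the row space of $A_k$. The $X_t$ are disjoint sets of rows of $A$. Applying the coreset property to $F_*$ and to $\{0\}$ gives
$$\sum_t\mathrm{cost}(\tilde X_t,F_*)\le\tfrac32\tau_k(A)\le\tfrac32Q\lambda,\qquad\|B\|_F^2\le\tfrac32\|A\|_F^2 .\tag{4}$$
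Both $\sum_t\tau_k(\tilde X_t)$ and $\tau_k(B)$ are at most the first sum in (4).

Call a round *heavy* if the sum $\sum_i\nu_i$ computed in step (a) exceeds $100\alpha\lambda$.

**Lemma 6.2.** At most $8Q$ rounds are heavy.

*Proof.* Consider a heavy round, and let $B$ and $W$ be as at its start. By the choice of ordering, $X$ carries at least a $1/\alpha$ fraction of $\sum_i\nu_i$. Lemma 4.7 then gives
$$100\lambda<15\big(\mathrm{cost}(X,W)+\lambda\big),$$
so $\mathrm{cost}(X,W)>5\lambda$. By Lemma 6.1, either $\tau_k(\tilde X)>\lambda$ or $\mathrm{cost}(\tilde X,W)>\lambda$.

By (4), the first alternative occurs at most $1.5Q$ times.

For the second, consider
$$\Phi=\ln\det(I+B^TB/\lambda),$$
which starts at zero and never decreases. Since $B$ vanishes on $W^\perp$, we have $(B^TB+\lambda I)^{-1}\succeq(I-P_W)/\lambda$. Appending $\tilde X$ therefore increases $\Phi$ by
$$\ln\det\big(I+\tilde X(B^TB+\lambda I)^{-1}\tilde X^T\big)\ge\ln\big(1+\mathrm{cost}(\tilde X,W)/\lambda\big)>\ln2 .$$
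To bound $\Phi$ from above, separate the top $k$ singular values of $B$ from the rest. By (4) and $Q=(kL)^2$,
$$\Phi\le k\ln\big(1+\|B\|_F^2/\lambda\big)+\tau_k(B)/\lambda\le k\ln\big(1+1.5\cdot2^LQ\big)+1.5Q\le3k^2L+1.5Q\le4.5Q .$$
So the second alternative occurs at most $4.5Q/\ln2<6.5Q$ times. ∎

**Lemma 6.3.** After step 1, $\mathrm{cost}(A,W)\le103\alpha\Delta$.

*Proof.* Keys never increase. Suppose some key still exceeds $100\alpha\lambda$ at the end. Then the group chosen in every round had a key above this threshold. A round that is not heavy brings the key of its group to the threshold or below, and this happens at most once per group. With Lemma 6.2, there would be at most $9Q$ rounds, a contradiction.

Groups only shrink and $W$ only grows, so each key bounds the cost of the rows remaining in its group. These rows contribute at most $Q\cdot100\alpha\lambda=100\alpha\Delta$.

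The final $W$ contains the rows of every $\tilde X_t$. By Lemma 6.1 and (4), the deleted rows contribute at most $2\sum_t\tau_k(\tilde X_t)\le3\tau_k(A)$. ∎

*Proof of Theorem 1.2.* Let $E=\sum_i\nu_i$, where the $\nu_i$ are those of step 2. By Lemmas 4.7 and 6.3,
$$\|A-\hat A\|_F^2\le E\le15(103\alpha\Delta+\lambda)=O(\alpha\Delta).\tag{5}$$
Row $i$ of $A-\hat A_k$ has squared norm at most $\nu_i'$. Also $\tau_k(\hat A)\le2E+2\tau_k(A)$, so
$$\sum_i\nu_i'\le6E+4\tau_k(A).$$
Since $SY$ has full column rank, $Y(SY)^\dagger S\hat A_k=\hat A_k$. Hence
$$A-Y\Theta R=(A-\hat A_k)-Y(SY)^\dagger S(A-\hat A_k).$$
By Lemma 3.2, $\|A-Y\Theta R\|_F^2\le9\sum_i\nu_i'=O(E+\tau_k(A))$.

Let $E'$ be the analogue of $E$ in the run on $A^T$. That run approximates $A$ by a matrix whose columns lie in the span of $C$, so $\|A-CC^\dagger A\|_F^2=O(E'+\tau_k(A))$. Finally,
$$\|A-CUR\|_F^2=\|A-CC^\dagger A\|_F^2+\|CC^\dagger(A-Y\Theta R)\|_F^2=O\big(E+E'+\tau_k(A)\big).\tag{6}$$
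By (5) and its analogue for $E'$, this is $O(\alpha\Delta)$. ∎

*Proof of Corollary 1.3.* Put $N=\|A\|_F^2\ge1$. For $j\le\mathrm{rank}(A)$, some $j\times j$ minor of $A$ is a nonzero integer. Hence $\sigma_1(A)\cdots\sigma_j(A)\ge1$, and so
$$\sigma_j(A)^2\ge N^{-(j-1)} .$$
Take $\alpha=\sqrt k$, and choose $L=O(k\log2mn)$ such that $1600\sqrt k\,2^{-L}N<N^{-k}$. The running time follows from Theorem 1.2 after decreasing $\eta$ by a constant factor.

If $\mathrm{rank}(A)>k$, then $\tau_k(A)\ge N^{-k}$. So $\Delta\le2\tau_k(A)$, and Theorem 1.2 gives the claim.

If $\mathrm{rank}(A)\le k$, then (5) gives $E<N^{-k}$. Thus $\mathrm{cost}(A,W)$ is smaller than the square of the least nonzero singular value of $A$. Since $W$ lies in the row space of $A$, it must be the whole row space.

Moreover $E<1$, so each integer vector $x-x_T$ in (3) is zero. Then (3) gives $\nu_i=\mathrm{dist}(a_i,W)^2=0$ for every $i$, and $E=0$. In the same way $E'=0$, and (6) gives $A=CUR$. ∎
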